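\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\E}{\mathrm{E}}
\newcommand{\hr}{\widehat{\varrho}}
\newcommand{\ha}{\widehat{a}}
\newcommand{\hb}{\widehat{b}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title{Sharp Deviation Bounds for Copula-based Partial Correlation Screening}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The copula-based partial correlation (CPC) of Xia and Li adjusts a response and
a predictor for $q$ conditional variables by two quantile regressions. Their
screening theorem bounds the probability of an estimation error $\delta$ by a
multiple of $\exp(-cn\delta^2/q)$. We find the correct order. Under their
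conditions the probability is at most $C\exp\{-c\min(n\delta^2,n/q)\}$ once
$\delta\ge C\sqrt{q/n}$, and neither this threshold nor either term in the
exponent can be improved. For sub-Gaussian conditional variables the term $n/q$
disappears. If the two errors have a smooth joint law and the design satisfies a
fourth moment condition, the threshold drops to $q/n$, which is again sharp, and
the estimator is asymptotically normal for $q=o(\sqrt n)$. The proof uses the
conditional independence of the errors given the residual signs and the
interpolated observations. It also gives asymptotic normality of contrasts of
the ordinary quantile regression estimator for $q=o(\sqrt n)$.
\end{abstract}

\section{Introduction}

When predictors far outnumber observations, it is common to rank them by a
measure of association with the response and to keep those at the top (Fan and
Lv, 2008). A marginal ranking can be misled by confounding, and a ranking based
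on moments can be misled by heavy tails. Ma, Li and Tsai (2017) addressed
confounding with the quantile partial correlation. Xia and Li (2021) added
robustness in the predictor with the copula-based partial correlation (CPC),
which correlates the residual signs of two quantile regressions on $q$
conditional variables. A practical question is how large $q$ may be, and how
many predictors can then be screened.

For $p_n$ predictors, Theorem 3.3 of Xia and Li (2021) bounds the probability
that some estimated utility is wrong by a multiple of $n^{-\kappa}$ by
\begin{equation}\label{old}
12p_n\exp(-cn^{1-2\kappa}/q).
\end{equation}
This is useful when the product $q\log p_n$ is $o(n^{1-2\kappa})$. Later bounds
for related utilities also deteriorate polynomially in $q$. Xia (2021) adjusts
for one exposure variable with $q$ spline functions and obtains an exponent of
order $n\delta^2/q^4$ for an error $\delta$. Chen and Lee (2024) treat the
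quantile partial correlation for time series, with a factor $\sqrt q$ in the
error. We know of no improvement of \eqref{old} and of no matching lower bound.

The question is tied to the accuracy of quantile regression with many
regressors. For general designs, linearisation leaves a remainder of order
$(q/n)^{3/4}$ at best, and asymptotic normality is known under conditions such
as $q^3\log^2q=o(n)$ (He and Shao, 2000; see also Belloni et al., 2019). He et
al.\ (2023) reach $q^{8/3}=o(n)$ for a smoothed estimator. More is known for
local bases (Chao, Volgushev and Cheng, 2017), for Gaussian designs (Bai et
al., 2021) and in fixed dimension (Portnoy, 2012). The coverage bias studied by
Bai et al.\ (2021) and Gibbs, Cherian and Cand\`es (2025) suggests that errors
of order $q/n$ are to be expected.

This paper makes three contributions. Firstly, under the conditions of Xia and
Li we replace the exponent in \eqref{old} by $\min(n^{1-2\kappa},n/q)$, and by
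$n^{1-2\kappa}$ for sub-Gaussian designs. Secondly, when the errors have a
smooth joint law we expand the estimated CPC with a remainder in which the
dimension costs only $q/n$, with no logarithmic factor. This extends the
admissible range from $q=O(n^{1-2\kappa})$ to $q=O(n^{1-\kappa})$, and it gives
asymptotic normality for $q=o(\sqrt n)$, both for the CPC and for quantile
regression itself. Thirdly, we show by examples that the bounds for the CPC are
of the right order. The main tool is that, given the residual signs and the
interpolated observations, the remaining errors are independent. This is the
factorisation behind the finite sample density of Koenker and Bassett (1978),
which Portnoy (2012) exploited in fixed dimension. We use it to replace
indicator functions by Lipschitz functions before any supremum is taken.

Section 2 states the deviation bounds and their sharpness, Section 3 applies
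them to screening, and Section 4 discusses what remains open. The proofs are in
the Appendix.

\section{Copula-based Partial Correlation and its Estimation Error}

\subsection{Definitions and Conditions}

Fix $\tau,\iota\in(0,1)$. Put $\psi_\tau(u)=\tau-I(u\le0)$,
$\rho_\tau(u)=u\psi_\tau(u)$ and $\omega=\{\tau(1-\tau)\iota(1-\iota)\}^{1/2}$.
Let $(Y_i,X_i,Z_i)$, $i\le n$, be independent copies of $(Y,X,Z)$, where
$Z\in\mathbb R^q$ and $\Sigma=\E ZZ^T$ is nonsingular. Let $\alpha^0$ and
$\theta^0$ minimise $\E\{\rho_\tau(Y-Z^T\alpha)-\rho_\tau(Y)\}$ and
$\E\{\rho_\iota(X-Z^T\theta)-\rho_\iota(X)\}$, and write $e_1=Y-Z^T\alpha^0$ and
$e_2=X-Z^T\theta^0$. The conditional quantiles need not be linear. Let
$\widehat\alpha$ and $\widehat\theta$ be any minimisers of the corresponding
sample criteria. The CPC and its estimate are
\[
\varrho=\frac{\E\{\psi_\tau(e_1)\psi_\iota(e_2)\}}{\omega},\qquad
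\hr=\frac1{n\omega}\sum_{i=1}^n\psi_\tau(Y_i-Z_i^T\widehat\alpha)\,
\psi_\iota(X_i-Z_i^T\widehat\theta).
\]
We use the following conditions, with a fixed constant $K$.
\begin{enumerate}
\item[(E1)] For $k=1,2$, the conditional distribution function $F_k(\cdot|Z)$ of
$e_k$ is continuous, and on $[-1,1]$ it has a density with
$K^{-1}\le f_k(\cdot|Z)\le K$.
\item[(E2)] One of the following holds.\\
(a) $Z^T\Sigma^{-1}Z\le Kq$ almost surely. In this case put $N=n/q$.\\
(b) $\E\exp\{(Z^Tv)^2/K\}\le2$ whenever $v^T\Sigma v=1$. In this case put $N=n$.
\end{enumerate}
The interval $[-1,1]$ is a normalisation, since $\varrho$ and $\hr$ are
unchanged when $Y$ and $X$ are rescaled. Condition (E1) follows from (D1) of Xia
and Li (2021), with the neighbourhood and the bounds there read as uniform, and
it needs no Lipschitz property. Their (D2) bounds the entries of $Z$ and the
eigenvalues of $\Sigma$, and so implies (E2)(a). No moment of $Y$ or $X$ is
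assumed.

Throughout, $c$ and $C$ are positive constants that depend only on
$(K,\tau,\iota)$ and may change between occurrences. We always assume
\begin{equation}\label{size}
q\le cn\quad\text{and}\quad\log(2q)\le cN
\end{equation}
for a sufficiently small $c$.

\subsection{Deviation Bounds}

\begin{theorem}\label{th1}
(Deviation Bound for CPC) Under (E1) and (E2), for all $\delta\ge C\sqrt{q/n}$,
\begin{equation}\label{tail}
P(|\hr-\varrho|\ge\delta)\le C\exp\{-c\min(n\delta^2,N)\}.
\end{equation}
\end{theorem}

Condition (E1) says nothing about the joint law of the errors. A faster rate
holds when the function $F(u,w|Z)=P(e_1\le u,e_2\le w|Z)$ is smooth.
\begin{enumerate}
\item[(E3)] On $[-1,1]^2$ the functions $F$, $F_1$ and $F_2$ have $K$-Lipschitz
partial derivatives. Given $Z$, the pair $(e_1,e_2)$ falls in each of the four
quadrants with probability at least $K^{-1}$.
\end{enumerate}
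Denote $\Delta_k=\E\{f_k(0|Z)ZZ^T\}$ and
\begin{align*}
\gamma_1&=\Delta_1^{-1}\E[\{\partial_uF(0,0|Z)-\iota f_1(0|Z)\}Z],&
\gamma_2&=\Delta_2^{-1}\E[\{\partial_wF(0,0|Z)-\tau f_2(0|Z)\}Z].
\end{align*}
\begin{enumerate}
\item[(E4)] Either $|Z^T\gamma_1|+|Z^T\gamma_2|\le K$ almost surely, or
\begin{equation}\label{four}
\E(Z^Tv)^4\le K(v^T\Sigma v)^2\quad\text{for all }v.
\end{equation}
\end{enumerate}
After enlarging $K$, condition (E4) is automatic under (E2)(b). It is also
automatic when $Z$ contains an intercept and is independent of $(e_1,e_2)$,
because $Z^T\gamma_k$ is then constant. It holds with $\gamma_1=\gamma_2=0$ when
the conditional quantiles are linear and $Y$ and $X$ are independent given $Z$.
Define
\begin{gather*}
\phi=\omega^{-1}\{\psi_\tau(e_1)\psi_\iota(e_2)+Z^T\gamma_1\psi_\tau(e_1)
+Z^T\gamma_2\psi_\iota(e_2)\}-\varrho,\\
R_n(t)=\frac qn+\sqrt{\frac tn}\Big\{\Big(\frac{q+t}{n}\Big)^{1/4}
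+\Big(\frac tN\Big)^{1/2}\Big\}.
\end{gather*}

\begin{theorem}\label{th2}
(Second Order Bound for CPC) Suppose that (E1)--(E4) hold.\\
(i) For $1\le t\le cN$, with probability at least $1-Ce^{-t}$,
\[
\Big|\hr-\varrho-\frac1n\sum_{i=1}^n\phi_i\Big|\le CR_n(t).
\]
(ii) The bound \eqref{tail} holds for all $\delta\ge Cq/n$.\\
(iii) If $q=o(\sqrt n)$, then
$\sqrt n(\hr-\varrho)/\{\mathrm{var}(\phi)\}^{1/2}\stackrel{d}{\to}N(0,1)$.
\end{theorem}

The same argument applies to a single quantile regression.

\begin{corollary}\label{qr}
(Contrasts in Quantile Regression) Suppose that (E1) holds for $k=1$ with $f_1$
$K$-Lipschitz on $[-1,1]$, and that (E2) and \eqref{four} hold. Let
$\widehat\alpha$ be the minimiser of least norm. If $v^T\Sigma v=1$ and
$1\le t\le cN$, then with probability at least $1-Ce^{-t}$,
\[
\Big|v^T\Delta_1(\widehat\alpha-\alpha^0)
-\frac1n\sum_{i=1}^nZ_i^Tv\,\psi_\tau(e_{1i})\Big|\le CR_n(t).
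\]
Hence every standardised contrast of $\widehat\alpha-\alpha^0$ is asymptotically
standard normal when $q=o(\sqrt n)$.
\end{corollary}

\subsection{Sharpness}

\begin{theorem}\label{th3}
(Lower Bounds) Let $\tau=\iota=1/2$, let $K$ be a large absolute constant, and
suppose that $q\ge C$ and $q\log(2q)\le cn$. Each statement below holds for some
distribution that satisfies (E1) and (E2)(a), as well as (D1) and (D2) of Xia
and Li (2021). In (ii)--(iv) it also satisfies (E3) and (E4), and in (ii) and
(iii) also (E2)(b).\\
(i) $\varrho=0$ and $P(\hr\le-c\sqrt{q/n})\ge1/2$.\\
(ii) $\varrho=0$ and $P\{\hr\ge q/(2n)\}\ge1/3$.\\
(iii) For given $\delta\in(0,1/8]$,
$P(|\hr-\varrho|\ge\delta)\ge\frac14\exp(-Cn\delta^2)$.\\
(iv) $\varrho=0$ and $P(\hr\ge1/2)\ge\exp(-Cn/q)$.\\
In the example for (ii), $\sqrt n\,\hr$ has no centred normal limit if
$\liminf q/\sqrt n>0$.
\end{theorem}

Thus, under the conditions of Xia and Li, the worst case probability of an error
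$\delta$ is at least $1/2$ for $\delta\le c\sqrt{q/n}$, and its logarithm is of
exact order $-\min(n\delta^2,n/q)$ for $C\sqrt{q/n}\le\delta\le1/8$. Under
(E1)--(E4) the corresponding threshold is $q/n$. Part (i) also shows that some
condition on the joint law is needed in Theorem \ref{th2}.

\section{CPC-based Variable Screening}

Consider predictors $X_1,\dots,X_{p_n}$. Each may have its own nonrandom set of
conditional variables, of size at most $q_n$. Let $\varrho_j$ and $\hr_j$ be the
CPC of $Y$ and $X_j$ and its estimate. Put
\[
\mathcal M^*=\{j:\varrho_j\ne0\},\qquad s_n=|\mathcal M^*|,\qquad
\widehat{\mathcal M}=\{j:|\hr_j|\ge C_1n^{-\kappa}\},
\]
where $0<\kappa<1/2$ and $C_1>0$. Define $N$ with $q=q_n$. In this section the
constants may also depend on $C_1$.

\begin{theorem}\label{th4}
(Screening Property) Suppose that, with the same $K$ for every $j$, either (E1)
and (E2) hold and $q_n\le cn^{1-2\kappa}$, or (E1)--(E4) hold and
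$q_n\le cn^{1-\kappa}$. Put $\beta_n=C\exp\{-c\min(n^{1-2\kappa},N)\}$. Then for
large $n$,\\
(i) $P(\max_j|\hr_j-\varrho_j|\ge C_1n^{-\kappa})\le p_n\beta_n$;\\
(ii) if $\min_{j\in\mathcal M^*}|\varrho_j|\ge2C_1n^{-\kappa}$, then
\[
P(\mathcal M^*\subset\widehat{\mathcal M})\ge1-s_n\beta_n,\qquad
P(\mathcal M^*=\widehat{\mathcal M})\ge1-p_n\beta_n.
\]
\end{theorem}

The first alternative contains \eqref{old}, which is vacuous for larger $q_n$,
and multiplies its exponent by $\min(q_n,n^{2\kappa})$. For sub-Gaussian designs
one may take $\log p_n=o(n^{1-2\kappa})$, as if there were no conditional
variables. For example, let $\kappa=1/4$. The bound \eqref{old} gives nothing
when $q_n$ is of order $\sqrt n$, whereas Theorem \ref{th4} allows
$q_n=c\sqrt n$ together with $\log p_n=o(\sqrt n)$. With a sub-Gaussian design
and (E3), the same $p_n$ is allowed for $q_n=cn^{3/4}$.

\section{Conclusion and Discussion}

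We have determined the order of the deviations of the estimated CPC under the
conditions of Xia and Li (2021), and also under smoothness of the joint law of
the errors. Two limitations should be noted. Firstly, we do not know whether
(E4) can be removed from Theorem \ref{th2} for designs that satisfy only
(E2)(a). Theorem \ref{th1} does not use it. Secondly, the lower bounds are proved
at the median, and only part (iii) of Theorem \ref{th3} applies to every
estimator. Part (ii) uses the value of $\psi_\tau$ at zero, and part (iv) uses
the sensitivity of quantile regression to leverage points. A bias corrected or
leverage resistant version of the CPC might do better.

\appendix
\section{Proofs}

\subsection{Preliminaries}

After a linear change of coordinates, $\Sigma=I$. Write
$\ha=\widehat\alpha-\alpha^0$, $\hb=\widehat\theta-\theta^0$, $u_i=Z_i^T\ha$ and
$w_i=Z_i^T\hb$. The interpolated observations are $h_1=\{i:e_{1i}=u_i\}$,
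$h_2=\{i:e_{2i}=w_i\}$ and $h=h_1\cup h_2$. The definition of $\alpha^0$ and
$\theta^0$ gives $\E\psi_\tau(e_1)Z=\E\psi_\iota(e_2)Z=0$.

Almost surely no coefficient vector interpolates more than $q$ observations,
because $q+1$ design vectors are linearly dependent and the errors have
continuous laws. On the segment between two minimisers every summand of the
criterion is affine, so no residual takes both strict signs. Changing the
minimisers therefore changes $\hr$ by at most $4q/(n\omega)$. In proving the
upper bounds we may thus take the minimisers of least norm in the original
coordinates.

Let $1\le t\le cN$, and put
\[
r=\sqrt{(q+t)/n},\qquad\zeta=\sqrt{n/N},\qquad R=r^2+\sqrt{rt/n}+\zeta t/n.
\]
Then $R$ has the same order as $R_n(t)$. Both $r$ and $\zeta\sqrt{t/n}$ can be
made small by decreasing $c$. ``With high probability'' means with probability
at least $1-Ce^{-t}$. We write $T=(Z,e_1,e_2)$, $P_n$ for the empirical measure
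and $\|\cdot\|_t$ for the $L^t$ norm, so that $P(|U|>e\|U\|_t)\le e^{-t}$.
Besides Bernstein's inequality we use three standard results.
\begin{enumerate}
\item[(T1)] Let $\varphi(T,\cdot)$ vanish at zero and be $\Gamma(Z)$-Lipschitz.
Let $V_\Gamma=n^{-1}\sum_i\xi_i\Gamma(Z_i)Z_i$, with independent random signs
$\xi_i$. For a bounded set $\cB$, symmetrisation and contraction give
\[
\Big\|\sup_{a\in\cB}|(P_n-P)\varphi(T,Z^Ta)|\Big\|_t
\le4\Big\|\sup_{a\in\cB}|a^TV_\Gamma|\Big\|_t
\]
(Ledoux and Talagrand, 1991, Lemma 6.3 and Theorem 4.12).
\item[(T2)] For a separable class of centred functions $g$, bounded by $b$ and
with variances at most $\sigma^2$, Talagrand's inequality gives
$\|\sup|P_ng|\|_t\le C(\E\sup|P_ng|+\sigma\sqrt{t/n}+bt/n)$ (Gin\'e, Lata\l a
and Zinn, 2000, Proposition 3.1).
\item[(T3)] Over a class of sets of VC dimension $d$,
$\sup|P_n-P|\le C\sqrt{(d+t)/n}$ with probability at least $1-e^{-t}$
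(Vershynin, 2018, Theorem 8.3.23, and the bounded differences inequality).
\end{enumerate}

\subsection{Localisation and Proof of Theorem \ref{th1}}

Let $H(x)=x^2/2$ for $|x|\le1$ and $H(x)=|x|-1/2$ otherwise, and let
$\cB(\lambda)=\{a:\E H(Z^Ta)\le\lambda^2\}$. This set is convex and compact.
Losses of this type were used for quantile regression by Madrid Padilla and
Chatterjee (2022). Call $G(z)=1+|z^Tv_1|+|z^Tv_2|$ \emph{admissible} if
$\|v_1\|+\|v_2\|\le C$, and either $G(Z)\le C$ or \eqref{four} holds.

\begin{lemma}\label{loc}
Under (E1) and (E2) there is a constant $C_0$ such that $\cB=\cB(C_0r)$ has the
following properties.\\
(i) With high probability $\ha,\hb\in\cB$.\\
(ii) Under \eqref{four}, $\|a\|\le2C_0r$ for all $a\in\cB$.\\
(iii) Let $G$ be admissible, $0\le\Gamma\le\min(G,1/r)$, and let $\varphi$ be as
in (T1). With high probability,
$\sup_{a\in\cB}|(P_n-P)\varphi(T,Z^Ta)|\le C(r^2+\zeta t/n)$.
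\end{lemma}

\begin{proof}
Put $\lambda=C_0r$. We choose $C_0$ first and then take $c$ small. Since
$H(x)\ge(x^2-x^4)/2$, \eqref{four} gives $\E H(Z^Ta)>\lambda^2$ when
$\|a\|=2\lambda$ and $\lambda$ is small. Convexity gives (ii).

Write $V$ for $V_\Gamma$ with $\Gamma=1$. We claim that for every
$\varepsilon\in(0,1]$, if $c$ is small enough,
\begin{equation}\label{rad}
\Big\|\sup_{a\in\cB(\lambda)}|a^TV|\Big\|_t\le C'(\lambda r+\varepsilon\lambda^2),
\end{equation}
where $C'$ depends only on $K$. Under (E2)(b), the variable $\Gamma(Z)Z^Tv$ has
bounded sub-exponential norm for unit $v$, whenever $0\le\Gamma\le G$ with $G$
admissible. Bernstein's inequality and a $1/2$-net of the sphere give
\begin{equation}\label{subg}
\big\|\,\|V_\Gamma\|\,\big\|_t\le Cr,
\end{equation}
and \eqref{rad} follows from (ii).

Under (E2)(a), $\|Z\|\le C\zeta$. The inequality $H(x)\ge x^2/\{2\max(1,|x|)\}$
gives
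\[
\bar\lambda:=\sup_{a\in\cB(\lambda)}\|a\|\le C(\lambda+\zeta\lambda^2).
\]
Let $Z$ be independent of $V$ and put $U=Z^TV$, so that $a^TV=\E_Z(UZ^Ta)$ and
$\E_ZU^2=\|V\|^2$. Split this expectation into the three parts
$\{|U|\le\varepsilon,|Z^Ta|\le1\}$, $\{|U|\le\varepsilon,|Z^Ta|>1\}$ and
$\{|U|>\varepsilon\}$. For $a\in\cB(\lambda)$ this gives
\[
|a^TV|\le\sqrt2\lambda\|V\|+2\varepsilon\lambda^2
+\bar\lambda\{\E_ZU^2I(|U|>\varepsilon)\}^{1/2}.
\]
Given $Z$, the variable $U$ is a sum of independent centred terms bounded by
$K/N$, with total variance at most $K/N$. Hence $\E U^4\le CN^{-2}$, and the
Cauchy--Schwarz and Bernstein inequalities give
\[
\{\E U^2I(|U|>\varepsilon)\}^{1/2}\le CN^{-1/2}\exp(-\varepsilon^2N/C).
\]
Now $N^{-1/2}\le r$ and $\E\|V\|\le r$, and
$\zeta\exp(-\varepsilon^2N/C)\le\varepsilon$ by \eqref{size}. So the expected
supremum is at most $C(\lambda r+\varepsilon\lambda^2)$. Apply (T2) with
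$\sigma=\bar\lambda$ and $b=C\zeta\bar\lambda$. The additional terms are at most
$C\bar\lambda\sqrt{t/n}\le C(\lambda r+\sqrt c\,\lambda^2)$, which proves
\eqref{rad}.

For (i), take $\varphi(T,u)=\rho_\tau(e_1-u)-\rho_\tau(e_1)$, which is
$1$-Lipschitz. By the first order condition and (E1),
\[
P\varphi(T,Z^Ta)=\E\int_0^{Z^Ta}\{F_1(s|Z)-F_1(0|Z)\}\,ds\ge K^{-1}\E H(Z^Ta).
\]
Choose $\varepsilon$ and $C_0$ so that $4eC'(1/C_0+\varepsilon)<1/K$. By (T1) and
\eqref{rad}, with high probability $P_n\varphi(T,Z^Ta)$ is positive on the
boundary of $\cB$. It is convex and vanishes at $a=0$, so all its minimisers lie
in $\cB$. The same holds for $\hb$.

If $G\le C$, then (iii) follows from (T1) and \eqref{rad}. Under (E2)(b) it
follows from (T1), (ii) and \eqref{subg}. Under (E2)(a) and \eqref{four}, we
have $\E\|V_\Gamma\|^2\le Cq/n$, $\E\Gamma^2(Z^Tv)^2\le C$ for unit $v$, and
$\Gamma\|Z\|\le C\zeta/r$. So (T2) gives
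$\|\,\|V_\Gamma\|\,\|_t\le C\{r+\zeta t/(nr)\}$, and (T1) and (ii) finish the
proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Let $g_{a,b}=\psi_\tau(e_1-Z^Ta)\psi_\iota(e_2-Z^Tb)$. The classes of sets
$\{e_1\le Z^Ta\}$ and $\{e_2\le Z^Tb\}$, and the class of their intersections,
have VC dimension at most $Cq$. By (T3), $\sup_{a,b}|(P_n-P)g_{a,b}|\le Cr$ with
high probability. For $a,b\in\cB$, (E1) gives
\[
|Pg_{a,b}-Pg_{0,0}|\le K\E\min(1,|Z^Ta|)+K\E\min(1,|Z^Tb|)\le Cr,
\]
because $\min(1,x^2)\le2H(x)$. By Lemma \ref{loc}(i), $|\hr-\varrho|\le Cr$ with
high probability. Take $t=c\min(n\delta^2,N)$. If this is less than one,
\eqref{tail} is trivial.
\end{proof}

\subsection{Conditioning on the Residual Signs}

Put $S(u,w)=(I(e_1\le u),I(e_2\le w))$. For observation $i$, write
$S_i=(A_i,B_i)$ for its value at $(u_i,w_i)$ and $S_i^0=(A_i^0,B_i^0)$ for its
value at $(0,0)$. Let $\cF$ be generated by $Z_1,\dots,Z_n$, the signs in
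$\{-1,0,1\}$ of all residuals of both regressions, and the pairs
$(e_{1i},e_{2i})$ with $i\in h$. Let $\cF_1$ be defined in the same way from the
first regression alone.

\begin{lemma}\label{ci}
The vectors $\ha$ and $\hb$ are $\cF$-measurable. Given $\cF$, the pairs
$(e_{1i},e_{2i})$, $i\notin h$, are independent. The $i$th pair follows its
conditional law given $Z_i$, restricted to the quadrant with corner $(u_i,w_i)$
that $S_i$ specifies. Likewise $\ha$ is $\cF_1$-measurable, and given $\cF_1$ the
$e_{1i}$, $i\notin h_1$, are independent, each restricted to the half-line with
endpoint $u_i$ that $A_i$ specifies.
\end{lemma}

\begin{proof}
Condition on the design. For $\sigma\in\{-1,0,1\}^n$ let $J=\{i:\sigma_i=0\}$ and
\[
\ell_\sigma(a)=\sum_{i\in J}\rho_\tau(e_{1i}-Z_i^Ta)
-\sum_{i\notin J}\psi_\tau(\sigma_i)Z_i^Ta.
\]
Let $a_\sigma$ be the minimiser of $\ell_\sigma$ chosen by the least norm rule,
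if a minimiser exists. It depends only on $(e_{1i})_{i\in J}$. If the residuals
at a point $a$ have signs $\sigma$, then near $a$ the sample criterion and
$\ell_\sigma$ differ by a constant. For a convex function, being the minimiser
of least norm is a local property. Hence the residuals at $\ha$ have signs
$\sigma$ if and only if $a_\sigma$ exists and the residuals at $a_\sigma$ have
signs $\sigma$. In that case $\ha=a_\sigma$.

Apply this to both regressions. The event that the two sign vectors take given
values is the intersection of a condition on the errors indexed by $h$ with one
condition for each $i\notin h$. The latter says that $(e_{1i},e_{2i})$ lies in
an open quadrant whose corner depends only on the errors indexed by $h$.
Fubini's theorem gives the claim, since the boundaries of the quadrants are null
sets. The proof for $\cF_1$ is the same.
\end{proof}

For a function $\Psi(z,s)$ with $s\in\{0,1\}^2$, define
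$\bar\Psi(z;u,w)=\E\{\Psi(Z,S(u,w))|Z=z\}$ and
\[
\mu_1=\E\{Z\,\partial_u\bar\Psi(Z;0,0)\},\qquad
\mu_2=\E\{Z\,\partial_w\bar\Psi(Z;0,0)\}.
\]

\begin{proposition}\label{main}
Suppose that (E1)--(E3) hold, that $G$ is admissible and that
$|\Psi(z,s)|\le G(z)$. With high probability,
\begin{gather}
\sum_{i\in h}G(Z_i)\le CnR,\label{basis}\\
\Big|\frac1n\sum_{i=1}^n\{\Psi(Z_i,S_i)-\Psi(Z_i,S_i^0)\}
-\mu_1^T\ha-\mu_2^T\hb\Big|\le CR.\label{expand}
\end{gather}
\end{proposition}

\begin{proof}
\emph{Step 1. Truncation.} If $G\le C$, let $M$ be this bound. Otherwise
\eqref{four} holds, and we let $M=r^{-1/2}$ under (E2)(b) and
$M=\min(r^{-2/3},C\zeta)$ under (E2)(a), where $C\zeta$ is an upper bound for
$G$. In every case $M\le1/r$ and $Mt\le CnR$. Under (E2)(b) the latter follows
from $t\le nr^2$. Put $\Gamma=GI(G\le M)$ and $G'=G-\Gamma$. For $a\in\cB$,
\begin{equation}\label{trunc}
\E G'\le Cr^2,\qquad\E G'^2\le Cr,\qquad\E G'|Z^Ta|\le Cr^2.
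\end{equation}
Indeed, either $G'=0$, or \eqref{four} holds and $M\ge r^{-1/2}$. In the second
case the last two bounds follow from $G'\le G^2/M$, $G'\le G^3/M^2$, H\"older's
inequality and Lemma \ref{loc}(ii). The first follows from $G'\le G^4/M^3$ under
(E2)(a), and from $G'\le G^5/M^4$ under (E2)(b).

Under (E2)(a), $G'\le C\zeta$. Under (E2)(b),
$\E G'^k\le\{\E G^{2k}\,P(G>M)\}^{1/2}\le C^kk!\,r$ for $k\ge2$. So Bernstein's
inequality gives $\sum_iG'(Z_i)\le CnR$ with high probability. Also
$\|\nabla\bar\Psi(z;0,0)\|\le CG(z)$, so by \eqref{trunc} the truncation changes
$\mu_1^T\ha+\mu_2^T\hb$ by at most $Cr^2$ when $\ha,\hb\in\cB$. It therefore
suffices to prove \eqref{basis} for $\Gamma_i=\Gamma(Z_i)$, and \eqref{expand}
when $|\Psi|\le\Gamma$.

For $a\in\cB$ we have $\E\Gamma H(Z^Ta)\le Cr^2$ and
$\E\Gamma^2\min(1,|Z^Ta|)\le Cr$. This follows from the definition of $\cB$ if
$G\le C$, and from \eqref{four} and Lemma \ref{loc}(ii) otherwise. Put
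$d_i=\min(1,|u_i|+|w_i|)$. Apply Lemma \ref{loc}(iii) to $\Gamma H(u)$ and to
$\Gamma^2\min(1,|u|)/M$. With high probability,
\begin{equation}\label{sums}
\sum_i\Gamma_i\{H(u_i)+H(w_i)\}\le CnR,\qquad
\sum_i\Gamma_i^2d_i\le C(nr+M\zeta t).
\end{equation}

\emph{Step 2. The interpolated observations.} Put $U_i=F_1(e_{1i}|Z_i)$,
$\pi_i=F_1(0|Z_i)$, $x_i=F_1(u_i|Z_i)$ and $g_i=x_i-\pi_i$. Given the design, the
$U_i$ are independent and uniform. By (E1), $K^{-1}\le\pi_i\le1-K^{-1}$ and
$g_i^2\le CH(u_i)$. Let
\[
\chi_i(x)=(x-\pi_i)x(1-x),\qquad\eta_i=\Gamma_i/(4M).
\]
Then $|\eta_i\chi_i'|\le1/2$ and $\int_0^1\chi_i'=0$. So
$\prod_i\{1+\eta_i\chi_i'(U_i)\}$ is positive and has mean one. By Lemma
\ref{ci}, given $\cF_1$, the variable $U_i$ with $i\notin h_1$ is uniform on
$[0,x_i]$ if $A_i=1$ and on $[x_i,1]$ if $A_i=0$. In both cases
$\E\{\chi_i'(U_i)|\cF_1\}=g_i(A_i-x_i)$. Markov's inequality for the conditional
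expectation of the product shows that, with probability at least $1-e^{-t}$,
\begin{equation}\label{lr}
\sum_{i\in h_1}\log\{1+\eta_i\chi_i'(x_i)\}
+\sum_{i\notin h_1}\log\{1+\eta_ig_i(A_i-x_i)\}\le t.
\end{equation}
We bound the terms from below using $\log(1+y)\ge y-y^2$ for $|y|\le1/2$. Since
$g_i(A_i-A_i^0)\ge0$, a term with $i\notin h_1$ is at least
$\eta_i\{g_i(A_i^0-\pi_i)-2g_i^2\}$. Since
$|\chi_i'(x_i)-\pi_i(1-\pi_i)|\le2|g_i|$, a term with $i\in h_1$ is at least
\[
\eta_i(2c-C|g_i|)\ge\eta_i\{c+g_i(A_i^0-\pi_i)-Cg_i^2\}.
\]
Hence \eqref{lr} gives
\[
c\sum_{i\in h_1}\Gamma_i\le4Mt+C\sum_i\Gamma_iH(u_i)
+\Big|\sum_i\Gamma_ig_i(A_i^0-\pi_i)\Big|.
\]
In the last sum, replace $u_i$ by its projection onto $[-1,1]$. This costs at
most $2\sum_i\Gamma_iH(u_i)$. The new summand is a $K\Gamma_i$-Lipschitz function
of $u_i$ that vanishes at zero, and it has mean zero for each fixed coefficient
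vector. Lemma \ref{loc}(iii) and \eqref{sums} now give
$\sum_{i\in h_1}\Gamma_i\le CnR$. The same argument applies to $h_2$, and
\eqref{basis} follows.

\emph{Step 3. A Lipschitz approximation.} Fix $z$. For $s\ne s'$ in $\{0,1\}^2$,
let
\[
P_s=P\{S(0,0)=s|Z=z\},\qquad
\Pi_{ss'}(u,w)=P\{S(u,w)=s,\,S(0,0)=s'|Z=z\}.
\]
On $[-1,1]^2$,
\begin{equation}\label{trans}
\Pi_{ss'}(u,w)=\Lambda_{ss'}(u,w)+O(u^2+w^2),
\end{equation}
where $\Lambda_{ss'}$ is a linear combination of the positive and negative parts
of $u$ and $w$, with bounded coefficients depending on $z$. To see this, note
that by (E3) the rectangle with corners $(0,0)$ and $(u,w)$ has mass at most
$K|uw|$. This mass bounds $\Pi_{ss'}$ when both coordinates of $s$ and $s'$
differ. When $s=(1,j)$ and $s'=(0,j)$, it bounds the difference between
$\Pi_{ss'}$ and $P\{0<e_1\le u,\,I(e_2\le0)=j|Z=z\}$, which (E3) allows us to
expand in $u$. The other cases are symmetric. Define
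\[
L(z,s;u,w)=P_s^{-1}\sum_{s'\ne s}\Lambda_{ss'}(u,w)\{\Psi(z,s)-\Psi(z,s')\}
\]
for all real $u$ and $w$. This is the sum of a function of $u$ and a function of
$w$, each $C\Gamma(z)$-Lipschitz and zero at zero. We have
\[
\bar\Psi(z;u,w)-\bar\Psi(z;0,0)
=\sum_{s\ne s'}\Pi_{ss'}(u,w)\{\Psi(z,s)-\Psi(z,s')\}.
\]
Comparing first order terms along rays gives
$\sum_sP_sL(z,s;u,w)=(u,w)\nabla\bar\Psi(z;0,0)$. So by Lemma \ref{loc}(iii),
with high probability,
\begin{equation}\label{lin}
\Big|\frac1n\sum_iL(Z_i,S_i^0;u_i,w_i)-\mu_1^T\ha-\mu_2^T\hb\Big|\le CR.
\end{equation}

\emph{Step 4. The remainder.} Let
\[
D_i=\Psi(Z_i,S_i)-\Psi(Z_i,S_i^0)-L(Z_i,S_i^0;u_i,w_i).
\]
Always $|D_i|\le C\Gamma_i(1+|u_i|+|w_i|)$. Let $\mathcal I$ be the
$\cF$-measurable set of $i\notin h$ with $|u_i|+|w_i|\le1/(2K^2)$. By
\eqref{basis} and \eqref{sums}, $\sum_{i\notin\mathcal I}|D_i|\le CnR$ with high
probability.

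For $i\in\mathcal I$, the quadrant in Lemma \ref{ci} has mass
$P_{S_i}+O(d_i)$, and this mass is at least $1/(2K)$. Lemma \ref{ci} and
\eqref{trans} give, for $s'\ne S_i$,
\[
P(S_i^0=s'|\cF)=P_{S_i}^{-1}\Lambda_{S_is'}(u_i,w_i)+O(d_i^2).
\]
In particular $P(S_i^0\ne S_i|\cF)\le Cd_i$. Since $|L|\le C\Gamma_id_i$, both
$\Psi(Z_i,S_i)-\Psi(Z_i,S_i^0)$ and $L(Z_i,S_i^0;u_i,w_i)$ have conditional mean
$L(Z_i,S_i;u_i,w_i)+O(\Gamma_id_i^2)$. Therefore
\[
|\E(D_i|\cF)|\le C\Gamma_id_i^2,\qquad\E(D_i^2|\cF)\le C\Gamma_i^2d_i,\qquad
|D_i|\le CM.
\]
These $D_i$ are independent given $\cF$. Bernstein's inequality, applied
conditionally, and \eqref{sums} give with high probability
\[
\Big|\sum_{i\in\mathcal I}D_i\Big|
\le C\big\{nR+\sqrt{t(nr+M\zeta t)}+Mt\big\}\le CnR.
\]
Together with \eqref{lin}, this proves \eqref{expand}.
\end{proof}

\subsection{Proofs of Theorem \ref{th2}, Corollary \ref{qr} and Theorem \ref{th4}}

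\begin{proof}[Proof of Theorem \ref{th2}]
Since $\Delta_k\succeq K^{-1}I$ and the partial derivatives of $F$ lie in
$[0,K]$, we have $\|\gamma_k\|\le K^2$. So $G=1+|z^T\gamma_1|+|z^T\gamma_2|$ is
admissible by (E4). Take
\[
\Psi(z,s)=(\tau-s_1)(\iota-s_2)+z^T\gamma_1(\tau-s_1)+z^T\gamma_2(\iota-s_2).
\]
The definition of $\gamma_k$ gives $\mu_1=\mu_2=0$, and
$\Psi(Z_i,S_i^0)=\omega(\phi_i+\varrho)$. The subgradient condition for $\ha$
says that $\sum_ic_iZ_i=0$ for some $c_i\in[\tau-1,\tau]$ with $c_i=\tau-A_i$
for $i\notin h_1$. Hence, for every $v$,
\begin{equation}\label{kkt}
\Big|\sum_iZ_i^Tv\,(\tau-A_i)\Big|\le\sum_{i\in h_1}|Z_i^Tv|,
\end{equation}
and similarly for the second regression. So $n\omega\hr$ differs from
$\sum_i\Psi(Z_i,S_i)$ by at most $\sum_{i\in h}G(Z_i)$, and Proposition
\ref{main} gives (i).

The variable $\phi$ has mean zero and bounded fourth moment. It is bounded by
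$C\zeta$ under (E2)(a) and is sub-Gaussian under (E2)(b). Bernstein's inequality
and (i) give $|\hr-\varrho|\le C(q/n+\sqrt{t/n})$ with high probability. Taking
$t=c\min(n\delta^2,N)$ proves (ii).

For (iii), take $t=\log n$, so that $\sqrt nR_n(t)\to0$. The alternating sum of
$\Psi(z,s)$ over the four values of $s$ equals one, and each value has
conditional probability at least $1/K$. Hence
$\mathrm{var}\{\Psi(Z,S(0,0))|Z\}\ge1/(4K)$, and Lyapunov's theorem applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{qr}]
Let $X$ be an independent standard normal variable and let $\iota=1/2$. Then
(E1) and (E3) hold with a larger $K$. Apply Proposition \ref{main} with
$\Psi(z,s)=z^Tv(\tau-s_1)$ and $G=1+|z^Tv|$, for which $\mu_1=-\Delta_1v$ and
$\mu_2=0$, and use \eqref{kkt}. The variable $Z^Tv\,\psi_\tau(e_1)$ has variance
at least $\min(\tau,1-\tau)^2$ and bounded fourth moment, so normality follows
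as above.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th4}]
For large $n$, \eqref{size} holds. Apply Theorem \ref{th1} or Theorem
\ref{th2}(ii) to each $j$ with $\delta=C_1n^{-\kappa}$. If
$|\hr_j-\varrho_j|<\delta$, then under the signal condition $j$ is selected
exactly when $j\in\mathcal M^*$. Union bounds over all $j$, or over
$\mathcal M^*$, finish the proof.
\end{proof}

\subsection{Proof of Theorem \ref{th3}}

In all four examples $(Y,X)=(e_1,e_2)$ is independent of $Z$ and both medians
are zero, so $\alpha^0=\theta^0=0$. Also
$\hr=n^{-1}\sum_i(1-2A_i)(1-2B_i)$. Let $Q$ be an orthogonal $q\times q$ matrix
with entries at most $\sqrt{2/q}$ in absolute value, such as the discrete cosine
matrix.

\emph{(i)} Let $Z$ be $\sqrt q$ times a uniformly chosen column of $Q$. The
observations fall into $q$ cells, and the fitted values are cell medians. Let
$e_1$ be standard normal with upper quartile $z_0$. Put $e_2=e_1$ if
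$|e_1|\le z_0$ and $e_2=-e_1$ otherwise. Then $e_2$ is standard normal and
$\varrho=0$.

Consider a cell with $m$ observations, of which $m_-$ have $e_1<-z_0$ and $m_+$
have $e_1>z_0$. Call these the lower and upper groups and call the others
central. Put $m^*=\max(m_-,m_+)$. Both $\sum A_i$ and $\sum B_i$ lie in
$[m/2,m/2+1]$. Suppose that $m^*\le m/2$. Then $\{A_i=1\}$ contains at most
$m/2+1-m_-$ central observations and at most one from the upper group. Likewise
$\{B_i=1\}$ contains at most $m/2+1-m_+$ central observations and at most one
from the lower group. So $\sum A_iB_i\le m/2-m^*+3$. In all cases, the cell
contributes to $n\hr$ at most
\[
\Xi=m-4m^*+12+4mI(m^*>m/2).
\]
Given $m$, we have $P(m^*>m/2)\le2e^{-m/8}$ and
$\E m^*=m/4+\E|m_+-m_-|/2\ge m/4+c\sqrt m$. Hence $\E\Xi\le C-c\sqrt m$ and
$\mathrm{var}(\Xi)\le Cm$.

The cell sizes satisfy $\E\sum m^2\le2n^2/q$, so $\sum m^2\le8n^2/q$ with
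probability at least $3/4$. H\"older's inequality then gives
$\sum\sqrt m\ge\sqrt{nq/8}$. Given such cell sizes, the variables $\Xi$ are
independent, and their sum has mean at most $-c\sqrt{nq}$ and variance at most
$Cn$. Chebyshev's inequality gives
$P(\hr\le-c\sqrt{q/n})\ge\frac34(1-C/q)\ge1/2$.

\emph{(ii)} Let $Z$ be uniform on $[-1,1]^q$. With probability $1/4$ let
$(e_1,e_2)$ be uniform on $(-1,1)\times(-2,-1)$, and otherwise let it be uniform
on $\{1<|u|<4\}\times(-1,2)$. The margins are uniform on $(-4,4)$ and $(-2,2)$,
$F$ is affine on $[-1,1]^2$, and each quadrant has mass $1/4$. So (E1)--(E4)
hold and $\varrho=0$. Since the design has a density, the minimisers are almost
surely unique and $|h_1|=q$.

Let $\hr'$ be the estimate computed from $(-Y,X,Z)$. By symmetry it has the same
law as $\hr$. Since $\psi_{1/2}(x)+\psi_{1/2}(-x)=-I(x=0)$,
\[
\hr+\hr'=\frac2n\sum_{i\in h_1}(2B_i-1).
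\]
If $i\in h_1$ and $|u_i|,|w_i|<1$, then $|e_{1i}|<1$, so $e_{2i}<-1$ and
$B_i=1$. Lemma \ref{loc} with $t=q$ gives $\|\ha\|^2+\|\hb\|^2\le Cq/n$ with
probability at least $1-Ce^{-q}$. Let $k=\lceil q/8\rceil$. A fixed set of $k$
rows of the design has operator norm at most $C(\sqrt q+s)$ with probability at
least $1-2e^{-s^2}$ (Vershynin, 2018, Theorem 4.4.5). By a union bound, with
probability at least $1-Ce^{-q}$, every set $J$ of size $k$ satisfies
\[
\sum_{i\in J}(u_i^2+w_i^2)\le Cq\log(en/q)\cdot q/n<k.
\]
Then fewer than $q/8$ observations have $\max(|u_i|,|w_i|)\ge1$. Consequently
\[
P(\hr+\hr'\ge q/n)\ge1-Ce^{-q},
\]
which gives (ii). Suppose that $\liminf q/\sqrt n>0$ and that $\sqrt n\,\hr$ has
a centred normal limit. Along a subsequence, $\sqrt n(\hr,\hr')$ converges to a
pair with centred normal margins and almost surely positive sum, which is
impossible.

\emph{(iii)} Take $Z$ as in (ii). Let $(e_1,e_2)$ have density
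$(1+\vartheta uw)/4$ on $[-1,1]^2$, with $\vartheta=0$ or $\vartheta=8\delta$.
Then (E1)--(E4) hold and $\varrho=\vartheta/4$. The Kullback--Leibler divergence
of the second sample law from the first is at most $64n\delta^2/9$. Any test
between two laws at divergence $D$ errs under one of them with probability at
least $e^{-D}/4$ (Tsybakov, 2009, Theorem 2.2). Apply this to the test
$I(\hr\ge\delta)$.

\emph{(iv)} Assign each observation uniformly to one of $q-1$ cells.
Independently, let $\xi$ be a random sign, and let $W=\xi\sqrt q$ with
probability $1/q$ and $W=\xi/n$ otherwise. Let $Z$ be $Q$ times the vector
consisting of $W$ and $\sqrt{q-1}$ times the cell indicators. The entries of $Z$
are bounded and the eigenvalues of $\Sigma$ lie in $[1,2]$. Let $Y$ and $X$ be
independent standard Cauchy variables. Then (E1)--(E4) hold, with
$\gamma_1=\gamma_2=0$ and $\varrho=0$.

Consider the event that observation 1 is the only one with $|W|=\sqrt q$, that
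$Y_1,X_1>n^5$, and that the following three properties hold:
$|Y_i|,|X_i|\le n^2$ for all $i\ge2$; the cell of observation 1 has at least
three members; and
\[
\sum_{\text{cells}}\Big|\sum_{i\ge2\text{ in the cell}}\xi_i\Big|\le8\sqrt{nq}.
\]
Given the first two requirements, these three properties hold together with
probability at least $1/2$. Since $\log n\le Cn/q$, the event has probability at
least
\[
cq^{-1}(1-1/q)^{n-1}n^{-10}\ge\exp(-Cn/q).
\]

On this event, let $\beta$ be the fitted coefficient of $W$ in the regression of
$Y$. Since $|W_1|>\sum_{i\ge2}|W_i|$, optimality in $\beta$ forces the residual
of observation 1 to vanish. Each cell effect is a median of the values
$Y_i-\beta W_i$ in its cell. For the cell of observation 1 this gives
$|Y_1-\beta\xi_1\sqrt q|\le n^2+|\beta|/n$, and hence $\beta\xi_1>n^4$. So for
$i\ge2$, the value $Y_i-\beta W_i$ is negative if $\xi_i=\xi_1$ and positive
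otherwise. In each cell it follows that $A_i=I(\xi_i=\xi_1)$ for all but at most
$|\sum\xi_i|/2+2$ of the indices $i\ge2$. The same is true of $B_i$. Thus
$A_i\ne B_i$ for at most $8\sqrt{nq}+4q+1\le n/4$ indices, and $\hr\ge1/2$.
\qed

\end{document}
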